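# Mismatched Decoding above Capacity: Slow or Exponential Failure?

Claude

*Autonomous unpublished manuscript*

**Abstract**—We prove an exponential strong converse for decoders that maximize a fixed additive metric. Whether the probability of correct decoding vanishes exponentially fast above the mismatch capacity is an open problem posed by Scarlett, Guillén i Fàbregas, Somekh-Baruch, and Martinez. We answer it affirmatively for every real-valued metric on every discrete memoryless channel (DMC) that has positive transition probabilities or a binary input. On every other DMC, we answer it for almost every metric. We also answer it for Gaussian and fading channels with scaled nearest-neighbor decoding and arbitrary codebooks, under a peak, per-block, or average power constraint. The main proof uses fixed code positions, which we call pilots, as a converse technique. Turning a small fraction of the positions of a code into pilots gives the transmitted codeword a lead in the metric, after which a random-coding bound applies. For positive DMCs, and for fading channels with bounded inputs, the exponent at a distance $\Gamma$ above capacity is at least of order $\Gamma^3/\log^5(1/\Gamma)$. Nonbinary DMCs with zero entries remain open for a null set of metrics, which includes erasures-only decoding.

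## I. Introduction

Practical receivers rarely use the true channel law. A receiver that treats a pilot-based channel estimate as exact, for example, maximizes a metric that differs from the likelihood. The largest rate that can be sustained reliably with a given metric is the *mismatch capacity* $C$.

Under maximum-likelihood (ML) decoding, capacity is a sharp threshold: above it, the probability of correct decoding decays exponentially in the blocklength [1]. The usual proofs rely on a single-letter formula for capacity, and no such formula is known for $C$. Open Problem 13 of the monograph [2] asks whether the error probability tends to one above $C$. Its second part asks whether it does so exponentially fast.

In this paper, we study the second question. Our goal is a converse that holds at $C$ itself, although the value of $C$ is unknown.

### A. Prior Art

*Achievable rates:* Random coding yields the generalized mutual information (GMI) [3] and the LM rate. Csiszár and Narayan [4] showed that coding over blocks of letters can improve the LM rate. They conjectured that, for DMCs, the limit of this improvement equals $C$; see [5] for a recent account. For Gaussian and fading channels, nearest-neighbor decoding with Gaussian codebooks was analyzed in [6], [7].

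*Converse bounds:* Somekh-Baruch [8] gave an information-spectrum formula for $C$ and a condition of the same type for the strong converse. In [9], she showed that the multi-letter rate is the capacity of a decoder that requires a constant margin. She also showed that, for rational metrics, it bounds the rate of codes whose error probability decays faster than $1/n$. Molina and Guillén i Fàbregas [10] established the multi-letter formula for stochastic decoders. The single-letter upper bound in [11] comes with an exponential strong converse, but only at rates above that bound, which may exceed $C$.

*Pilot-assisted transmission:* Östman, Durisi, Ström, Coşkun, and Liva [12] analyzed short packets over block-fading channels with pilots and scaled nearest-neighbor (SNN) decoding. They give up some positions to known symbols. They then apply the random-coding union bound with parameter $s$ (RCUs) [13], block by block, to the channel that remains. Our converse resembles this in that it also fixes some positions and then applies a random-coding bound.

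*Techniques:* Enlarging a decoding set by concentration of measure goes back to Ahlswede, Gács, and Körner [14]; we use Talagrand's inequality [15]. Using a given code as a multi-letter input distribution is from [8], [9]. Our comparison between fixing and resampling a coordinate is in the spirit of the threshold arguments of Margulis [16] and Tillich and Zémor [17]. Revealing a few random coordinates is also a known device in inference [18].

### B. Contributions

We prove a nonasymptotic converse bound (Theorem 2) for arbitrary codes. It yields the exponential strong converse at $C$, for every real-valued metric, in the following cases:

- finite-input channels whose output laws are mutually absolutely continuous, including all DMCs with positive transition probabilities (Theorem 3);
- DMCs that satisfy a cycle condition (Theorem 3) and, with one further argument, all binary-input DMCs (Corollary 2).

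It also covers Gaussian and fading channels with SNN decoding (Theorem 5), where the alphabets are continuous and the metric is unbounded. In the settings of Theorems 3 and 5, the bound identifies $C$ with the multi-letter GMI. A separate argument covers almost every metric on an arbitrary DMC (Theorem 4).

The main idea is as follows. A pilot at position $i$ removes every competitor that differs from the transmitted codeword there. This is at least as favorable as any outcome of the noise at that position. The strongest competitor, on the other hand, could have had better noise in a constant fraction of the positions where it differs. Hence, each randomly placed pilot pushes it back by a definite amount, and $\delta n$ pilots outweigh any noise event of probability $e^{-o(n)}$.

We do not settle the problem for all DMCs. Section V states what remains.

*Notation:* Logarithms are natural, $[n]=\{1,\dots,n\}$, and $[t]^+=\max\{0,t\}$. For a function $f$ of letters, $f^n$ is its sum over $n$ positions. For a channel, $W^n$ is the product law. We write $\mathbb E_a$ for expectation under $W(\cdot|a)$, and $D_\alpha$ for the Rényi divergence of order $\alpha$. The symbol $K$ denotes a positive constant that may change from line to line.

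## II. System Model

We consider a memoryless channel $W$ with input alphabet $\mathcal X$ and standard Borel output alphabet $\mathcal Y$. The metric $q:\mathcal X\times\mathcal Y\to\mathbb R$ is measurable in its second argument. We assume that for all $a,b\in\mathcal X$ there is a $\lambda>0$ with

$$\mathbb E_a\, e^{\lambda|q(b,Y)-q(a,Y)|}<\infty. \tag{1}$$

This is automatic for DMCs. Let $\kappa\ge0$ be a cost function that vanishes at some letter, and let $\mathcal A_n=\{x\in\mathcal X^n:\kappa^n(x)\le n\rho\}$. The choice $\kappa\equiv0$ means that there is no cost constraint.

**Definition 1.** An $(n,M)$-code consists of

- codewords $x_1,\dots,x_M\in\mathcal A_n$, not necessarily distinct;
- the decoder that, given $y$, selects uniformly at random a message $j$ that maximizes $q^n(x_j,y)$.

We let $\varphi_j(y)$ be the probability that $j$ is selected, and $P_{\rm c}$ the probability of correct decoding for a uniform message.

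Let $R^*(n,\epsilon)$ be the supremum of $n^{-1}\log M$ over codes with $P_{\rm c}\ge1-\epsilon$. The mismatch capacity is $C=\lim_{\epsilon\to0}\liminf_{n}R^*(n,\epsilon)$.

Let $C^+$ be the infimum of the rates $R$ with the following property: for some $\zeta>0$ and all large $n$, every code with $M\ge e^{nR}$ has $P_{\rm c}\le e^{-\zeta n}$. Clearly $C\le C^+$. The *exponential strong converse* is the statement $C^+=C$.

Our continuous example has inputs $a\in\mathcal X\subseteq\mathbb C^{n_{\rm d}}$ and output $(\hat H,Y)$, where

$$Y=Ha+Z,\qquad q\big(a,(\hat h,y)\big)=-\|y-\hat h a\|^2. \tag{2}$$

The noise $Z\sim\mathcal{CN}(0,I_{n_{\rm d}})$ is independent of $(H,\hat H)$. The fading coefficient $H$ and its estimate $\hat H$ may have any joint law, not depending on $a$, such that

$$\Pr\{\hat H\ne0\}>0,\qquad \mathbb E\,e^{\lambda_0(|H|^2+|\hat H|^2)}<\infty\ \text{ for some }\lambda_0>0. \tag{3}$$

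The Rician model of [12] is the case in which a letter is the data part of a coherence block, $\mathcal X$ is a sphere, and $\hat H$ is the ML estimate. Constant $H$ and $\hat H$ give the Gaussian channel with gain and phase errors.

## III. Finite-Blocklength Bounds

In Section III-A we recall the achievability bound that we need. Section III-B contains the general converse bound. We apply it to finite input alphabets in Section III-C and to fading channels in Section III-D.

### A. Achievability Bound: Preliminaries

For a finitely supported distribution $P$ on $\mathcal A_n$ and $s\ge0$, the generalized information density is

$$i_s(x,y)=s\,q^n(x,y)-\log\sum_{\bar x}P(\bar x)\,e^{s\,q^n(\bar x,y)}.$$

The multi-letter GMI is

$$C^\infty=\sup_{n,P,s}\ \frac1n\,\mathbb E\,i_s(X,Y),\qquad (X,Y)\sim P\times W^n. \tag{4}$$

**Theorem 1** (RCUs bound [13]; see also [12, Th. 1]). For all $\ell\ge1$ and $M\ge2$ there is an $(\ell n,M)$-code with

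$$1-P_{\rm c}\le\mathbb E\exp\Big(-\Big[\sum_{k=1}^{\ell}i_s(X_k,Y_k)-\log(M-1)\Big]^+\Big),$$

where the pairs $(X_k,Y_k)$ are independent with law $P\times W^n$.

By (1), $i_s$ is integrable. The law of large numbers, with padding by a letter of zero cost, then gives

$$C^\infty\le C\le C^+. \tag{5}$$

It therefore suffices to prove that $C^+\le C^\infty$.

### B. A Pilot-Assisted Converse Bound

Let $\mathcal X$ be partitioned into *regions*. There is a single region in every application except the average power constraint. For a function $p:\mathcal X\to\mathbb R$, put

$$\Delta(a,b,y)=q(b,y)-q(a,y)-p(b)+p(a).$$

Let $d(a,b)\in[0,1]$, with $d(a,a)=0$, measure how far apart two letters are. We require the following for all $a,b$ in the same region, with constants $\lambda,c,\nu>0$, $\Lambda,K_0\ge1$, and $\theta\ge0$.

- **C1.** There is a function $L\ge0$ with $|\Delta(a,b,y)|\le d(a,b)L(a,y)$ for all $y$, and $\mathbb E_a e^{\lambda L(a,Y)}\le K_0$.
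- **C2.** There is a probability measure $V\le\Lambda W(\cdot|a)$, which may depend on $a$ and $b$, with $\mathbb E_V\Delta(a,b,Y)\ge c\,(d(a,b)-\theta)$.
- **C3.** For each $\eta\in(0,1/2]$, every region splits into at most $\eta^{-\nu}$ *cells*, within each of which $d\le\eta$.
- **C4.** One of the following holds:
  - (i) $\mathcal X$ is finite and is a single region, $\theta=0$, and $d(a,b)=1\{a\not\sim b\}$ for an equivalence relation $\sim$;
  - (ii) $D_\alpha(W(\cdot|b)\,\|\,W(\cdot|a))\le\sigma_0\,d(a,b)$ for some constants $\alpha>1$ and $\sigma_0>0$.

The essential condition is C2. It says that when $a$ is sent, noise of nonnegligible probability favors $b$.

**Theorem 2** (Pilot-assisted converse bound). Assume C1–C4. Consider an $(n,M)$-code in which, at each position, all codewords have letters in the same region. Suppose that $|p^n(x_m)|\le p_0n$ for all $m$. Then, for every $\delta\in(0,1/2]$ and with $w=\log(1/\delta)$,

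$$\log M\le nC^\infty+8e\sigma_0\theta n+Kw\Big(n\delta+\frac{w^2}{\delta^2}\log\frac{2}{P_{\rm c}}\Big). \tag{6}$$

The term with $\theta$ is absent under C4(i). The constant $K$ depends only on $p_0$, on the constants in C1–C4 and, under C4(i), on $|\mathcal X|$.

*Proof:* See Appendix B.

Here $\delta$ is the fraction of pilots, and $Kwn\delta$ is their cost.

**Corollary 1.** Assume C1–C4 with a single region, $\theta=0$, and bounded $p$. Then $C^+=C=C^\infty$. For $\Gamma\in(0,1/2]$, every code with $M\ge e^{n(C+\Gamma)}$ satisfies

$$P_{\rm c}\le2\exp\Big(-\frac{n\Gamma^3}{K\log^5(1/\Gamma)}\Big). \tag{7}$$

Furthermore, for every $\epsilon\in(0,1)$,

$$R^*(n,\epsilon)\le C+O\big(n^{-1/3}\log^{5/3}n\big). \tag{8}$$

*Proof:* Suppose that $\log M\ge n(C^\infty+\Gamma)$. In (6), take $\delta=\Gamma/(K'\log(1/\Gamma))$, with a constant $K'$ so large that $\delta\le1/2$ and $Kw\delta\le\Gamma/2$. Then $\log(2/P_{\rm c})\ge n\Gamma\delta^2/(2Kw^3)$. This gives (7) and, by (5), $C^+=C=C^\infty$. For (8), take $\delta=n^{-1/3}\log^{2/3}n$. ∎

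### C. Finite Input Alphabets

For a DMC, define

$$g(a,b)=\max_{y:\,W(y|a)>0}\big(q(b,y)-q(a,y)\big).$$

Quantities of this type also govern mismatched zero-error capacity [19]. The *weight* of a cycle $a_1,\dots,a_k,a_{k+1}=a_1$ through $k\ge2$ distinct letters is $\sum_j g(a_j,a_{j+1})$.

**Theorem 3** (Finite-input converse). Let $\mathcal X$ be finite. The conclusions of Corollary 1 hold in each of the following cases:

- (a) the laws $W(\cdot|a)$, $a\in\mathcal X$, are mutually absolutely continuous;
- (b) $\mathcal Y$ is finite and every cycle has positive weight.

In particular, they hold for every metric on every DMC with positive transition probabilities.

*Proof:* See Appendix C.

**Corollary 2** (Binary-input converse). For every binary-input DMC without a cost constraint and every metric, $C^+=C$.

*Proof:* See Appendix D.

For the remaining DMCs, we have a result for generic metrics. Its proof does not use pilots.

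**Theorem 4** (Generic metrics). For every DMC without a cost constraint, $C^+=C=C^\infty$ for Lebesgue-almost every $q\in\mathbb R^{\mathcal X\times\mathcal Y}$.

*Proof:* See Appendix E.

### D. Fading Channels with Nearest-Neighbor Decoding

**Theorem 5** (SNN converse). Consider the channel (2) under assumption (3).

- (a) If $\mathcal X$ is bounded, the conclusions of Corollary 1 hold.
- (b) If $\mathcal X=\mathbb C^{n_{\rm d}}$ and $\kappa(a)=\|a\|^2$, then $C^+=C=C^\infty$.

*Proof:* See Appendix F.

Part (a) covers finite constellations, peak constraints, and the per-block constraint of [12]. In that model, for a fixed pilot pattern, the RCUs bound is thus tight to first order among all codebooks, once its input distribution may span several coherence blocks.

## IV. Examples

### A. A Channel Whose Mismatch Capacity Is Unknown

The binary-input example of [20], for which the LM rate is not optimal, is

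$$W=\begin{bmatrix}0.97&0.03&0\\0.1&0.1&0.8\end{bmatrix},\qquad e^{q}=\begin{bmatrix}1&1&1\\1&0.5&1.36\end{bmatrix}.$$

Here $g(0,1)=0$ and $g(1,0)=\log2$, so the only cycle has positive weight. By Theorem 3(b), the bounds (7) and (8) hold.

### B. Is a Regularity Condition Needed?

For infinite input alphabets, a bounded metric alone does not give (6). Let the input be $(u,k)\in\{0,1\}\times\{1,2,\dots\}$. Let the output be $(u,Z)$, with $Z$ uniform on $[0,1]$, and set

$$q\big((u',k'),(u,z)\big)=1\{u'\ne u\}\big(1\{z<1/k'\}-1/k'\big).$$

The transmitted word has metric zero. An independently drawn word has mean metric zero. Jensen's inequality therefore gives $C^\infty=0$.

Now use all $2^n$ bit patterns with $k=n^2$ in every position. With probability $(1-n^{-2})^n\to1$, every competitor has a negative metric. Hence $C\ge\log2$.

## V. Conclusion

We showed that mismatched decoding fails exponentially fast above the mismatch capacity for positive DMCs, for binary-input DMCs, for almost every metric on any DMC, and for Gaussian and fading channels with SNN decoding. The main tool was the insertion of pilots into an arbitrary code, followed by the RCUs bound.

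For DMCs with real-valued metrics and no cost constraint, the question remains open only if all of the following hold: there are at least three inputs, $W$ has zero entries, some cycle has nonpositive weight, and the metric lies in the null set of Theorem 4. Erasures-only decoding is the main example not covered. There, a competitor can tie with the transmitted codeword although no noise could improve its score, so C2 fails. We have not treated metrics that take the value $-\infty$, and we do not know whether the cubic order in (7) can be improved to a quadratic one.

## Appendix

### A. Auxiliary Lemmas

**Lemma 1.** Removing codewords does not decrease the probability that a remaining message is decoded correctly. Every $(n,M)$-code has a subcode with at least $MP_{\rm c}/2$ messages, each decoded correctly with probability at least $P_{\rm c}/2$.

*Proof:* A maximizer remains a maximizer, and it then ties with no more messages than before. If a fraction $f$ of the messages has success probability at least $P_{\rm c}/2$, then $P_{\rm c}\le f+P_{\rm c}/2$. ∎

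For the next three lemmas, assume C1–C4. Let $\mathcal G$ be the message set of a code whose codewords have letters in the same region at each position. Suppose that

- each message is decoded correctly with probability at least $e^{-E}$, where $E\ge\log2$;
- the numbers $p^n(x_j)$, $j\in\mathcal G$, lie in an interval of length one.

The second property implies

$$\big|q^n(x_j,y)-q^n(x_m,y)-\Delta^n(x_m,x_j,y)\big|\le1. \tag{9}$$

Fix the cells of C3 for some $\eta$, and fix a transmitted message $m\in\mathcal G$. For $S\subseteq[n]$, let $\mathcal G_{m,S}$ be the set of messages whose codewords lie in the same cell as $x_m$ at every position in $S$. These are the messages that survive when $S$ carries pilots. For $u\in\mathbb R$, define

$$F_{S,u}(y)=\max_{j\in\mathcal G_{m,S}}\big\{\Delta^n(x_m,x_j,y)+u\,d^n(x_m,x_j)\big\},\qquad f_m(S,u)=\mathbb E\,F_{S,u}(Y),$$

where $Y\sim W^n(\cdot|x_m)$. The choice $j=m$ shows that $F_{S,u}\ge0$. Also, $F_{S,u}$ is nonincreasing in $S$. We abbreviate $L(x_{m,i},\cdot)$ by $L_i$. By Jensen's inequality, $\mathbb EL_i(Y_i)\le K_1:=\lambda^{-1}\log K_0$.

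**Lemma 2** (Concentration). Let $\mu>0$, $\tau\in(0,1]$, and $T=\lambda^{-1}\log(K_0/\tau)$. Then

$$f_m(\emptyset,-\mu)\le1+\frac{8T^2E}{\mu}+\frac{2(n\tau+E)}{\lambda}.$$

*Proof:* We use Talagrand's inequality [15]. If $Y$ has independent coordinates, $\mathcal B$ is a measurable set, and

$$\chi(y)=\sup_{\beta\ge0,\ \|\beta\|\le1}\ \min_{y'\in\mathcal B}\ \sum_{i:\,y_i\ne y'_i}\beta_i,$$

then $\Pr\{Y\in\mathcal B\}\;\mathbb E\,e^{\chi(Y)^2/4}\le1$.

Put $\psi(y)=\sum_i[L_i(y_i)-T]^+$. By C1, $\mathbb E\,e^{\lambda\psi}\le(1+\tau)^n\le e^{n\tau}$. Hence $\mathbb E\psi\le n\tau/\lambda$ and $\Pr\{\lambda\psi>n\tau+2E\}\le e^{-2E}$.

Let $\mathcal B$ be the set of outputs at which $m$ maximizes the metric and $\lambda\psi\le n\tau+2E$. Its probability is at least $e^{-E}-e^{-2E}\ge e^{-2E}$. Talagrand's and Jensen's inequalities give $\mathbb E\chi^2\le8E$.

Fix $y$ and $j$, and write $d_i=d(x_{m,i},x_{j,i})$ and $D=\sum_id_i$. Since $\sum_id_i^2\le D$, there is a $y'\in\mathcal B$ with $\sum_{i:\,y_i\ne y'_i}d_i\le\chi(y)\sqrt D$. By (9), $\Delta^n(x_m,x_j,y')\le1$. Condition C1 then gives

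$$\Delta^n(x_m,x_j,y)\le1+\sum_{i:\,y_i\ne y_i'}d_i\big(L_i(y_i)+L_i(y_i')\big)\le1+2T\chi(y)\sqrt D+\psi(y)+\frac{n\tau+2E}{\lambda}.$$

Finally, $2T\chi\sqrt D-\mu D\le T^2\chi^2/\mu$. Maximize over $j$ and take expectations. ∎

The next lemma is the key step. It shows that pilots turn the allowance $-\mu$ into a margin $+\mu$.

**Lemma 3** (Pilots create a margin). Let $1\le k\le n$ and $\mu=ck/(8\Lambda n)$. Let $S_k$ be the set formed by $k$ independent uniform draws from $[n]$. Then

$$\mathbb E\,f_m(S_k,\mu)\le e\Big(f_m(\emptyset,-\mu)+k\big(2\eta K_1+c\theta/\Lambda\big)\Big).$$

*Proof:* Fix $S$ and $u\ge-c/2$, and omit the subscript $u$. Let $Y^{(i)}$ be $Y$ with $Y_i$ replaced by an independent copy $Y_i'$. Put

$$I_i=\mathbb E\big[F_S(Y)-F_S(Y^{(i)})\big]^+=\mathbb E\big[F_S(Y^{(i)})-F_S(Y)\big]^+.$$

The two expressions agree because $Y$ and $Y^{(i)}$ are exchangeable. We bound the first from above and the second from below.

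Every codeword in $\mathcal G_{m,S\cup\{i\}}$ satisfies $d\le\eta$ at position $i$. With $\ell_i=L_i(Y_i)+L_i(Y_i')$, condition C1 and monotonicity in $S$ give

$$F_{S\cup\{i\}}(Y)\le F_{S\cup\{i\}}(Y^{(i)})+\eta\ell_i\le F_S(Y^{(i)})+\eta\ell_i.$$

Thus $F_S(Y)-F_S(Y^{(i)})\le F_S(Y)-F_{S\cup\{i\}}(Y)+\eta\ell_i$. The right-hand side is nonnegative, so

$$I_i\le f_m(S,u)-f_m(S\cup\{i\},u)+2\eta K_1. \tag{10}$$

Let $J=J(Y)$ be the smallest maximizer in the definition of $F_S(Y)$, and put $D_J=d^n(x_m,x_J)$. With $a=x_{m,i}$ and $b=x_{J,i}$,

$$F_S(Y^{(i)})-F_S(Y)\ge\Delta(a,b,Y_i')-\Delta(a,b,Y_i).$$

Given $Y$, the letter $b$ is fixed and $Y_i'\sim W(\cdot|a)$. By C2, for every real $r$,

$$\mathbb E_a[\Delta(a,b,Y_i')-r]^+\ge\Lambda^{-1}\,\mathbb E_V[\Delta(a,b,Y_i')-r]^+\ge\Lambda^{-1}\big(c\,d(a,b)-c\theta-r\big).$$

Take $r=\Delta(a,b,Y_i)$ and sum over $i$. Since $\Delta^n(x_m,x_J,Y)=F_S(Y)-uD_J$, we obtain

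$$\sum_{i=1}^n I_i\ge\Lambda^{-1}\big((c+u)\,\mathbb ED_J-f_m(S,u)-c\theta n\big). \tag{11}$$

Let $\gamma=2\eta K_1+c\theta/\Lambda$. Combining (10) and (11),

$$\frac1n\sum_{i=1}^n f_m(S\cup\{i\},u)\le\Big(1+\frac1n\Big)f_m(S,u)-\frac{c}{2\Lambda n}\,\mathbb ED_J+\gamma.$$

Now let $h=c/(4\Lambda n)$. Using $J$ as a candidate in $F_{S,u-h}$ shows that $f_m(S,u)\le f_m(S,u-h)+h\,\mathbb ED_J$. Since $(1+1/n)h\le c/(2\Lambda n)$, the terms in $\mathbb ED_J$ can be dropped:

$$\frac1n\sum_{i=1}^n f_m(S\cup\{i\},u)\le\Big(1+\frac1n\Big)f_m(S,u-h)+\gamma.$$

Apply this with $S=S_{t-1}$ and $u=-\mu+th$, for $t=1,\dots,k$. This is allowed because $\mu\le c/8$. The lemma follows from $kh=2\mu$ and $(1+1/n)^k\le e$. ∎

**Lemma 4** (Few close codewords). Let $\delta\in(0,1/2]$. Put $\sigma=\log(|\mathcal X|/\delta)$ under C4(i), and $\sigma=\sigma_0$ under C4(ii). Then

$$\log\sum_{j\in\mathcal G}e^{-\sigma d^n(x_m,x_j)}\le n\delta+KE.$$

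*Proof:* Assume C4(i). By C1, the metrics of two codewords with the same sequence of equivalence classes differ by a constant. Both are decoded correctly with positive probability, so the constant is zero and they always tie. Hence at most $e^E$ messages share a sequence of classes. The sum is therefore at most $e^E(1+|\mathcal X|e^{-\sigma})^n\le e^{E+n\delta}$.

Assume C4(ii), and put $\alpha'=\alpha/(\alpha-1)$. By Hölder's inequality, the bound $\varphi_j\le1$, and the additivity of $D_\alpha$,

$$e^{-\alpha'E}\le\big(\mathbb E[\varphi_j(Y)\mid x_j]\big)^{\alpha'}\le\mathbb E[\varphi_j(Y)\mid x_m]\;e^{\sigma_0d^n(x_m,x_j)}.$$

Since $\sum_j\varphi_j=1$, the sum is at most $e^{\alpha'E}$. ∎

### B. Proof of Theorem 2

Let $E=\log(2/P_{\rm c})$. Apply Lemma 1, and then keep the most populated unit interval of values of $p^n$. We obtain a set $\mathcal G$ as in Appendix A, with

$$\log|\mathcal G|\ge\log M-E-\log(2p_0n+1). \tag{12}$$

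Take $k=\lceil\delta n\rceil$, $\mu=ck/(8\Lambda n)$, $\eta=\delta$, and $\tau=\delta^2$. The bounds in Lemmas 2 and 3 do not depend on $m$. Hence there is one set $S$, with $|S|\le k$, for which the average $\bar f$ of $f_m(S,\mu)$ over $m\in\mathcal G$ satisfies

$$\bar f\le e\Big(1+\frac{8T^2E}{\mu}+\frac{2(n\delta^2+E)}{\lambda}+2\delta K_1k+\frac{kc\theta}{\Lambda}\Big). \tag{13}$$

The cells occupied on $S$ partition $\mathcal G$ into at most $\delta^{-\nu k}$ classes. The class of $m$ is $\mathcal K=\mathcal G_{m,S}$. Let $P$ be the law of the codeword of a uniform message in $\mathcal K$. Take $s=\sigma/\mu$, with $\sigma$ as in Lemma 4.

For $m,j\in\mathcal K$, (9) and the definition of $F$ give

$$q^n(x_j,y)-q^n(x_m,y)\le1+F_{S,\mu}(y)-\mu\,d^n(x_m,x_j).$$

By Lemma 4, it follows that

$$i_s(x_m,y)\ge\log|\mathcal K|-s\big(1+F_{S,\mu}(y)\big)-n\delta-KE.$$

Take the expectation over $Y$ and average over $m\in\mathcal K$. By (4), the left-hand side becomes at most $nC^\infty$.

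Next, average over the classes with weights $|\mathcal K|/|\mathcal G|$. The average of $\log|\mathcal K|$ is $\log|\mathcal G|$ minus the entropy of the class, and this entropy is at most $\nu kw$. Thus

$$\log|\mathcal G|\le nC^\infty+\nu kw+s(1+\bar f)+n\delta+KE. \tag{14}$$

The last term of (13), multiplied by $s$, equals $8e\sigma\theta n$. For the other terms, use

$$\sigma\le Kw,\qquad T\le Kw,\qquad 1/\mu\le K/\delta,\qquad k\le\delta n+1,\qquad E,w\ge\log2.$$

They contribute at most $Kw(n\delta+w^2\delta^{-2}E)$ to (14). The loss in (12) is absorbed as well, because $n\delta+\delta^{-2}\ge n^{2/3}$. This proves (6). ∎

### C. Proof of Theorem 3

We verify C1–C4(i) with a single region and $\theta=0$. Condition C3 holds with single letters as cells.

*Case (a).* Take densities of the laws $W(\cdot|a)$ with respect to their sum. The pointwise minimum of these densities is positive almost everywhere. Normalizing it gives a probability measure $Q$ that is equivalent to every $W(\cdot|a)$ and satisfies $Q\le\Lambda_0W(\cdot|a)$ for some finite $\Lambda_0$.

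Fix a letter $a_0$ and put $p(a)=\mathbb E_Q[q(a,Y)-q(a_0,Y)]$. Then $\Delta(a,b,\cdot)$ has mean zero under $Q$. Write $a\sim b$ if $\Delta(a,b,\cdot)$ vanishes $Q$-almost everywhere. After removing a null set from $\mathcal Y$, it vanishes everywhere in that case. Condition C1 holds with $L(a,y)=\max_b|\Delta(a,b,y)|$, by (1).

For $a\sim b$, take $V=W(\cdot|a)$ in C2. For $a\not\sim b$, the event $\{\Delta(a,b,Y)>0\}$ has positive $Q$-probability. Let $V$ be $Q$ conditioned on this event, so that $\mathbb E_V\Delta>0$. There are finitely many pairs, so C2 holds with uniform constants.

*Case (b).* Let $\sim$ be equality. Choose $c>0$ so small that all cycles have nonnegative weight when each $g(a,b)$, $a\ne b$, is replaced by $g(a,b)-c$. Let $p(b)$ be the least weight of a path from a fixed letter to $b$ under the new weights. Then $p(b)\le p(a)+g(a,b)-c$ for $a\neq b$.

Let $V$ be the point mass at an output that attains $g(a,b)$. Then $\mathbb E_V\Delta\ge c$ for $a\ne b$. Hence C2 holds, with $1/\Lambda$ equal to the least positive entry of $W$. Condition C1 is immediate. ∎

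### D. Proof of Corollary 2

Let $r(y)=q(1,y)-q(0,y)$. Let $r_0$ be the maximum of $r$ on the support of $W(\cdot|0)$, and $r_1$ its minimum on the support of $W(\cdot|1)$. The only cycle has weight $r_0-r_1$. If $r_0>r_1$, Theorem 3(b) applies.

Otherwise, choose $t\in[r_0,r_1]$. Define $Y'$ to be $0$, an erasure, or $1$, according to whether $r(Y)<t$, $r(Y)=t$, or $r(Y)>t$. The channel $W'$ from the input to $Y'$ is an erasure channel with input-dependent erasure probabilities. Let $C'$ be its Shannon capacity.

If $x$ is sent and $\bar x$ has the same composition, then

$$q^n(\bar x,y)-q^n(x,y)=\sum_{i:\,x_i=0,\,\bar x_i=1}\big(r(y_i)-t\big)+\sum_{i:\,x_i=1,\,\bar x_i=0}\big(t-r(y_i)\big).$$

Every term is nonpositive, and the sum is zero exactly when $\bar x$ agrees with $Y'$ at all unerased positions. Such words have equal likelihood under $W'$, and all other words have likelihood zero. On constant-composition codes, our decoder is therefore an ML decoder for $W'$. Since such codes achieve capacity, $C\ge C'$.

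Conversely, by Lemma 1, every code has a constant-composition subcode with $M'\ge MP_{\rm c}/(2(n+1))$ messages and success probability at least $P_{\rm c}/2$. Arimoto's bound [1] states that for every $\xi>0$ there is a $\tau>0$ such that any $M'$ codewords on $W'$ have success probability at most $(e^{n(C'+\xi)}/M')^\tau$. Hence

$$(P_{\rm c}/2)^{1+\tau}\le\big((n+1)\,e^{n(C'+\xi)}/M\big)^\tau,$$

and $C^+\le C'$. ∎

### E. Proof of Theorem 4

Fix $\eta\in(0,1)$. Put $v(a,y)=\log\max\{W(y|a),\eta\}$ and $\xi=\eta|\mathcal Y|$. Showing the dependence on the metric explicitly, we claim that

$$C^+(q)\le C^\infty(q+tv)+\xi\qquad\text{for all }q\text{ and all }t>0. \tag{15}$$

Given a code for $q$, pass to the subcode of Lemma 1. Let $M'$ be its size, let $\varphi_m$ refer to this subcode, and put $E=\log(2/P_{\rm c})$. Take the metric $q+tv$, the parameter $s=1/t$, and $P$ uniform on the subcode. Then $i_s(x_m,y)=\log M'-\Phi_m(y)$, where

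$$\Phi_m(y)=\log\sum_j\exp\Big(\frac{q^n(x_j,y)-q^n(x_m,y)}{t}+v^n(x_j,y)-v^n(x_m,y)\Big).$$

Where $\varphi_m(y)>0$, the differences in $q^n$ are nonpositive. Also, $W^n(y|x_m)\le e^{v^n(x_m,y)}$ and $\sum_m\varphi_m=1$. Therefore

$$\frac1{M'}\sum_m\mathbb E\big[\varphi_me^{\Phi_m}\,\big|\,x_m\big]\le\frac1{M'}\sum_j\sum_ye^{v^n(x_j,y)}\le e^{n\xi}. \tag{16}$$

Changing one output letter changes $\Phi_m$ by at most a constant $B=B(q,t,\eta)$. The law proportional to $\varphi_m\,W^n(\cdot|x_m)$ has relative entropy at most $E$ with respect to $W^n(\cdot|x_m)$. By the transportation form of the bounded-differences inequality [21, Ch. 8], the means of $\Phi_m$ under these two laws differ by at most $B\sqrt{nE/2}$. Jensen's inequality then gives

$$\log\mathbb E\big[\varphi_me^{\Phi_m}\,\big|\,x_m\big]\ge-E+\mathbb E[\Phi_m\mid x_m]-B\sqrt{nE/2}.$$

Average over $m$, and use the concavity of the logarithm together with (16) and (4). Since $\log M\le\log M'+E$, we get

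$$\log M\le nC^\infty(q+tv)+n\xi+2E+B\sqrt{nE/2},$$

which proves (15).

Let $\mathcal N_\eta=\{q:C^+(q)>C^\infty(q)+2\xi\}$. This is a Borel set. Indeed, $C^\infty$ is lower semicontinuous, and $C^+$ is obtained by countably many operations from the success probabilities of codes.

If $v=0$, then $\mathcal N_\eta$ is empty by (15). Otherwise, (15) shows that $C^\infty(q+tv)>C^\infty(q)+\xi$ whenever $q\in\mathcal N_\eta$ and $t>0$. Since $0\le C^\infty\le\log|\mathcal X|$, every line parallel to $v$ meets $\mathcal N_\eta$ in finitely many points. By Fubini's theorem, $\mathcal N_\eta$ is a null set. Take the union over $\eta=1/2,1/3,\dots$ and use (5). ∎

### F. Proof of Theorem 5

*Regions.* Fix an integer $A\ge2$. The *central* region is $\{a\in\mathcal X:\|a\|\le A\}$. On it, put $r=A$ and $d(a,b)=\|a-b\|/(2A)$. In part (a), we choose $A$ so large that this is the only region.

In part (b), for each integer $j\ge A$, split the shell $j<\|a\|\le j+1$ into $N_j\le(Kj^6)^{2n_{\rm d}}$ *peak* regions of diameter at most $j^{-5}$. Here $K$ depends only on $n_{\rm d}$. On these regions, put $r=j+1$ and $d(a,b)=r\|a-b\|$, so that $d\le2A^{-4}$.

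On each region, $d$ is a multiple of the Euclidean distance and is at most one. Hence C3 holds.

*Condition C1.* Choose $T_0$ such that the event $\mathcal E=\{|H|\le T_0,\ 0<|\hat H|\le T_0\}$ has positive probability. Put $\beta=\mathbb E[|\hat H|^2\mid\mathcal E]$ and $p(a)=-\beta\|a\|^2$. Then

$$\Delta\big(a,b,(\hat h,y)\big)=2\operatorname{Re}\big(\hat h\,y^{\mathsf H}(b-a)\big)-\big(|\hat h|^2-\beta\big)\big(\|b\|^2-\|a\|^2\big). \tag{17}$$

Thus $|\Delta|\le2r\|a-b\|G$, where $G=|\hat h|\|y\|/r+|\hat h|^2+\beta$. Under $W(\cdot|a)$,

$$G\le G_0:=|\hat H|\big(|H|+\|Z\|\big)+|\hat H|^2+\beta,$$

and $G_0$ has a finite exponential moment by (3). So C1 holds with $L=4A^2G$ on the central region and $L=2G$ on the peak regions. The same estimate, with $r\geq\max\{1,\|a\|,\|b\|\}$, gives (1).

*Condition C2.* Let $Q$ be the law of $(\hat H',U)$, where $\hat H'$ is distributed as $\hat H$ given $\mathcal E$, and $U$ is independent and uniform on the unit ball. For central $a$, on the event $\mathcal E$, the conditional density of $Y$ on the unit ball is at least $\pi^{-n_{\rm d}}e^{-(1+T_0A)^2}$. Hence $Q\le\Lambda_0W(\cdot|a)$ for some finite $\Lambda_0$ that depends on $A$.

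For central $a\ne b$, let $V$ be $Q$ conditioned on the first term of (17) being positive. This event has probability $1/2$ given $\hat H'$. So $V\le2Q$, and the second term of (17) has mean zero under $V$. Therefore

$$\mathbb E_V\Delta=2\,\mathbb E|\hat H'|\;\mathbb E|\operatorname{Re}U_1|\;\|a-b\|=c\,d(a,b),\qquad c=4A\,\mathbb E|\hat H'|\;\mathbb E|\operatorname{Re}U_1|>0.$$

On a peak region, take $V=W(\cdot|a)$. Then $\mathbb E_V\Delta\ge-2d(a,b)\,\mathbb EG_0$. Condition C2 thus holds with $\theta=0$ in part (a), and with $\theta=2A^{-4}(1+2\,\mathbb EG_0/c)=O(A^{-4})$ in part (b).

*Condition C4(ii).* Define $\alpha>1$ by $\alpha(\alpha-1)=\lambda_0/(4A^2)$. On every region, $\|a-b\|^2\le4A^2d(a,b)$. Revealing $H$ can only increase the divergence. Using this fact, and then Jensen's inequality with $d\le1$,

$$e^{(\alpha-1)D_\alpha(W(\cdot|b)\|W(\cdot|a))}\le\mathbb E\,e^{\alpha(\alpha-1)|H|^2\|a-b\|^2}\le\big(\mathbb E\,e^{\lambda_0|H|^2}\big)^{d(a,b)}.$$

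So C4(ii) holds with $\sigma_0=O(A^2)$. Part (a) now follows from Corollary 1.

*Average power constraint.* Assign the index $0$ to the central region, and the index $j$ to each region in shell $j$. The indices $j_1,\dots,j_n$ of a codeword satisfy $\sum_ij_i^2\le n\rho$. The number of possible sequences of regions is therefore at most

$$e^{n\rho/A}\Big(1+\sum_{j\ge A}N_je^{-j^2/A}\Big)^n\le e^{n\xi(A)},\qquad\xi(A)=\frac\rho A+\sum_{j\ge A}N_je^{-j}.$$

Note that $\xi(A)\to0$ as $A\to\infty$.

Apply Lemma 1 and keep the most frequent sequence of regions. The resulting subcode has at least $MP_{\rm c}e^{-n\xi(A)}/2$ messages and success probability at least $P_{\rm c}/2$. It satisfies the hypotheses of Theorem 2 with $p_0=\beta\rho$. Since $\sigma_0\theta=O(A^{-2})$, we obtain

$$\log M\le n\big(C^\infty+\xi(A)+O(A^{-2})\big)+K_A\,w\Big(n\delta+\frac{w^2}{\delta^2}\log\frac4{P_{\rm c}}\Big),$$

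where $K_A$ does not depend on $n$, $\delta$, or the code. Given $R>C^\infty$, first choose $A$ large and then $\delta$ small. For every code with $M\ge e^{nR}$, this forces $\log(4/P_{\rm c})\ge\zeta n$ for some $\zeta>0$. Hence $C^+\le C^\infty$, and (5) completes the proof. ∎
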